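# The equivalence of algebraic quantum field theories and Lorentzian factorization algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, under the time-slice axiom, algebraic quantum field theories and time-orderable prefactorization algebras on globally hyperbolic spacetimes are equivalent. The target may be any symmetric monoidal ∞-category, in particular cochain complexes, and no additivity axiom is needed. We then show that Costello–Gwilliam factorization algebras satisfying the time-slice axiom embed fully faithfully into Haag–Kastler nets, and we identify the image. We also show that strict and homotopy-coherent Einstein causality agree, and deduce an equivalence between the shifted and unshifted Poisson descriptions of classical field theory.

## 1. Introduction

A net assigns an associative algebra to each causally convex region of spacetime. A factorization algebra [CG] assigns a cochain complex to every open set, and multiplies only observables with disjoint supports. Gwilliam and Rejzner [GR1, §3] asked whether a net extends to a factorization algebra on all open sets, and how the algebraic structures on the two sides are related. For free fields they found that the factorization product is the time-ordered product, and that the time-slice axiom recovers the associative product from it.

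The best results since then are the following.

* Benini, Perin and Schenkel [BPS] proved a model-independent equivalence between nets and *time-orderable* prefactorization algebras. They assume the time-slice axiom and an additivity axiom. Their target is an ordinary category, which excludes gauge theories in the BV formalism, where time-slice holds only up to quasi-isomorphism.
* Cochain-level comparisons are known for classes of examples: free BV theories [BMS] and perturbatively interacting theories [GR2].
* Benini, Carmona, Grant-Stuart and Schenkel [BCGS] studied the general cochain-valued problem. They replaced additivity by a restriction on the allowed embeddings, and reduced the problem to their Open Problem 5.6. The ∞-categorical equivalence is recorded as still open in [ACP, Introduction].

We prove the ∞-categorical equivalence, allowing all embeddings and assuming no additivity (Theorem A). The removal of additivity is new even for vector spaces. We then treat factorization algebras on all open sets (Theorem B) and Poisson structures (Theorem C and Corollary 2). Finally, we show that the equivalence fails if the embeddings are restricted as in [BCGS] (Proposition D).

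We do not treat ∗-involutions or compare renormalization schemes.

## 2. Definitions and results

A *spacetime* is a nonempty, oriented, time-oriented, globally hyperbolic Lorentzian manifold of a fixed dimension, not necessarily connected. A *region* is a causally convex open subset. Write $R(V)$ for the poset of regions of $V$, including $\emptyset$.

The category $\mathbf{Loc}$ consists of spacetimes and isometric embeddings that preserve both orientations and whose image is a region. A *Cauchy surface* is a subset met exactly once by every inextendible timelike curve. A morphism is *Cauchy* if its image contains a Cauchy surface of the target.

For subsets of a spacetime, write
$$U\rhd U'\iff J^+(U)\cap U'=\emptyset\iff J^+(U)\cap J^-(U')=\emptyset .$$
They are *causally disjoint*, written $U\perp U'$, if $U\rhd U'$ and $U'\rhd U$. A tuple $(U_1,\dots,U_k)$ is *time-ordered* if $U_i\rhd U_j$ for all $i<j$. A finite family is *time-orderable* if some ordering of it is time-ordered.

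Let $\mathbf L$ be an essentially small category fibred in groupoids over $\mathbf{Loc}$. Thus $\mathbf L_{/V}$ is equivalent to the poset of nonempty regions of $V$. Examples are $\mathbf{Loc}$ itself, spacetimes with spin structures or background fields, and any downward closed set of nonempty regions of a fixed spacetime.

We use three operads whose colours are the objects of $\mathbf L$. In each, an operation is a finite, possibly empty, family $(f_i:U_i\to V)_{i\in I}$ with the following condition or extra datum.

* In $\mathcal P$, the images are pairwise causally disjoint.
* In $\mathcal T$, the images are time-orderable.
* In $\mathcal O$, the images are arbitrary. Join $i\ne j$ by an edge if their images are not causally disjoint. The operation includes an acyclic orientation of this graph.

In a composite in $\mathcal O$, edges within a block are oriented by the inner operation, and edges between blocks by the outer one.

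Read $i\to j$ as "factor $i$ stands to the left of factor $j$". An acyclic orientation is the same as a linear order modulo exchanges of adjacent causally disjoint entries. So $\mathcal O$ is the AQFT operad of [BSW]. Its algebras in an ordinary category are functors from $\mathbf L$ to associative algebras that satisfy Einstein causality. We call $\mathcal O$-algebras *nets*. The $\mathcal T$-algebras are the time-orderable prefactorization algebras of [BPS].

All time-orderings of a family induce the same orientation. This defines a map $\Phi:\mathcal T\to\mathcal O$, and $\Phi^*$ sends a net to its time-ordered products.

Let $W$ be the class of Cauchy morphisms. An algebra satisfies the *time-slice axiom* if it sends $W$ to equivalences. We indicate this by a superscript $\mathrm{ts}$.

**Theorem A.** *The map $\Phi$ induces an equivalence of ∞-operads $\mathcal T[W^{-1}]\simeq\mathcal O[W^{-1}]$. In particular,*
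$$\Phi^*:\mathrm{Alg}^{\rm ts}_{\mathcal O}(\mathcal C)\longrightarrow\mathrm{Alg}^{\rm ts}_{\mathcal T}(\mathcal C)$$
*is an equivalence for every symmetric monoidal ∞-category $\mathcal C$. If $\mathcal C$ is presentably symmetric monoidal, the inverse is the operadic left Kan extension $\Phi_!$.*

Over a field of characteristic zero, rectification [Hi] makes this concrete. Every dg time-orderable prefactorization algebra that sends Cauchy morphisms to quasi-isomorphisms is quasi-isomorphic to the time-ordered products of an essentially unique dg net. That net can be taken strictly associative and strictly causal.

Now fix a spacetime $M$ and a presentably symmetric monoidal $\mathcal C$. Let $\mathcal T_M$ be the operad $\mathcal T$ for the poset of nonempty regions of $M$. Let $\mathcal D_M$ be the operad whose colours are all open subsets, with one operation $(O_i)\to O$ whenever the $O_i\subset O$ are pairwise disjoint.

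A *Weiss sieve* on $O$ is a downward closed set $\mathcal W$ of open subsets of $O$ such that every finite subset of $O$ lies in a member. A functor $\mathfrak F$ on open sets is a *Weiss cosheaf* if $\operatorname{colim}_{\mathcal W}\mathfrak F\simeq\mathfrak F(O)$ for all Weiss sieves. A *factorization algebra* is a $\mathcal D_M$-algebra that is a Weiss cosheaf and is multiplicative:
$$\mathbf 1\simeq\mathfrak F(\emptyset),\qquad \mathfrak F(O_1)\otimes\mathfrak F(O_2)\simeq\mathfrak F(O_1\sqcup O_2).$$

Let $\mathcal B(O)$ be the poset of open sets $B\subset O$ whose connected components form a finite time-orderable family of regions of $M$. For a $\mathcal T_M$-algebra $\mathfrak F$, put
$$\mathfrak F[B]=\bigotimes_{U\in\pi_0B}\mathfrak F(U),\qquad \mathfrak F^T(O)=\operatorname*{colim}_{B\in\mathcal B(O)}\mathfrak F[B].$$
We say that $\mathfrak F$ has *Weiss descent* if $\mathfrak F^T$ is a Weiss cosheaf and $\mathfrak F^T(V)\to\mathfrak F(V)$ is an equivalence for each nonempty region $V$. The second condition is automatic for connected $V$. A net $\mathfrak A$ has Weiss descent if $\Phi^*\mathfrak A$ does.

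**Theorem B.** *Restriction from factorization algebras on $M$ to $\mathcal T_M$-algebras is fully faithful. Its essential image consists of the algebras with Weiss descent. Hence there is an equivalence of ∞-categories*
$$\{\text{time-slice factorization algebras on }M\}\simeq\{\text{time-slice nets on }M\text{ with Weiss descent}\}.$$
*The factorization algebra of a net $\mathfrak A$ takes the value $(\Phi^*\mathfrak A)^T(O)$ on an open set $O$.*

In particular, descent supplies the products on disjoint sets that cannot be time-ordered, and determines them uniquely.

**Corollary 1.**

(a) *Let $\pi:\mathcal C\to\mathcal C_0$ be a conservative, colimit-preserving, symmetric monoidal functor of presentably symmetric monoidal ∞-categories. If $\pi\mathfrak A$ is the net of a time-slice factorization algebra $\mathfrak F_0$, then $\mathfrak A$ is the net of an essentially unique time-slice factorization algebra $\mathfrak F$, and $\pi\mathfrak F\simeq\mathfrak F_0$.*

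(b) *The net of a time-slice factorization algebra is the operadic left Kan extension of its restriction to any downward closed set of nonempty regions covering $M$.*

Part (a) applies to reduction modulo $\hbar$ of derived $\hbar$-complete $\mathbb C[[\hbar]]$-modules. So any net deforming a classical time-slice factorization algebra comes from a factorization algebra deforming it. This is a model-independent counterpart of [GR1, Conjecture 1]. Part (b) says that generators, relations and all higher relations can be taken in arbitrarily small regions, apart from Einstein causality.

**Theorem C.** *The canonical map $E_1\otimes\mathcal P\to\mathcal O$ from the Boardman–Vogt tensor product of ∞-operads is an equivalence. That is, $\mathrm{Alg}_{\mathcal O}(\mathcal C)\simeq\mathrm{Alg}_{\mathcal P}(\mathrm{Alg}_{E_1}(\mathcal C))$ for every symmetric monoidal ∞-category $\mathcal C$.*

For ordinary categories this is [BPSW, Theorem 2.9].

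Let $\mathrm{Alg}_{\mathbb P_n}$ be the ∞-category of dg Poisson algebras with bracket of degree $1-n$, in characteristic zero. Safronov [Sa] proved a symmetric monoidal equivalence $\mathrm{Alg}_{\mathbb P_1}\simeq\mathrm{Alg}_{E_1}(\mathrm{Alg}_{\mathbb P_0})$ that preserves underlying commutative algebras. Theorems A and C with $\mathcal C=\mathrm{Alg}_{\mathbb P_0}$ therefore give the following.

**Corollary 2.** $\mathrm{Alg}^{\rm ts}_{\mathcal T}(\mathrm{Alg}_{\mathbb P_0})\simeq\mathrm{Alg}^{\rm ts}_{\mathcal P}(\mathrm{Alg}_{\mathbb P_1})$.

The left side describes classical observables with a BV antibracket. The right side describes nets of unshifted dg Poisson algebras with coherent Einstein causality. The idea of using Poisson additivity here is from [GR1].

## 3. Standard tools

Colimits are ∞-categorical, and "contractible" means weakly contractible. We use the following facts from [HTT, §§4.1, 4.3] and [HA, §3.1].

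**(K1)** A functor $u$ is cofinal if and only if every comma category $x\downarrow u$ is contractible. Right adjoints are cofinal, and so are cartesian fibrations with contractible fibres. A nonempty poset with binary meets is contractible.

**(K2)** A colimit over the total category of a cocartesian fibration can be computed first over the fibres and then over the base.

**(K3)** Left Kan extensions compose. If a functor is left Kan extended from a full subcategory, it is left Kan extended from every larger full subcategory, and all these restrictions have the same colimit.

**(K4)** Let $\varphi$ be a map of small operads, and let $\mathcal C$ be presentably symmetric monoidal. Then $\varphi^*$ has a left adjoint with
$$(\varphi_!\mathfrak F)(V)=\operatorname*{colim}_{(\varphi U_i)_{i\in I}\to V}\ \bigotimes_{i\in I}\mathfrak F(U_i).$$
A morphism of the index category is a map of index sets with an operation of the source operad on each fibre, compatible with the operations to $V$. The unit comes from the one-element family. The operations of $\varphi_!\mathfrak F$ come from concatenation of families. If $\varphi$ is the inclusion of a full suboperad, the unit is an equivalence.

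We also use standard causality theory [ON, Ch. 14; BGP, Appendix A.5].

**(L1)** The causal relation is a closed partial order. For open $U$, the sets $J^\pm(U)=I^\pm(U)$ are open. Always $I^\pm(\overline S)=I^\pm(S)$ and $J^\pm(p)\subset\overline{I^\pm(p)}$.

**(L2)** The nonempty diamonds $I^+(p)\cap I^-(q)$ are connected regions and form a basis of the topology. The set $\operatorname{hull}(S)=J^+(S)\cap J^-(S)$ is the smallest causally convex set containing $S$. It has the same causal future and past as $S$. It is open if $S$ is open, and compact if $S$ is compact.

**(L3)** A nonempty region is a spacetime, with the restricted causal relation. Cauchy surfaces $\Sigma$ of a spacetime are closed, achronal and mutually homeomorphic, and $J^\pm(p)\cap\Sigma$ is compact.

## 4. Time-ordering satisfies a Segal condition

Time-ordered multiplication is only partially defined. This section shows that, under the time-slice axiom, it is everywhere defined up to homotopy. We count $\emptyset\subset\emptyset$ as a Cauchy inclusion.

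**Lemma 4.1.** *An inclusion of regions $U\subset V$ is Cauchy if and only if every inextendible timelike curve in $V$ meets $U$.*

*Proof.* Necessity is clear. Conversely, let $\Sigma$ be a Cauchy surface of $U$. By causal convexity, an inextendible timelike curve in $V$ meets $U$ in a single open segment. That segment is inextendible in $U$, so it meets $\Sigma$ exactly once. Hence $\Sigma$ is a Cauchy surface of $V$. ∎

A *future set* in $V$ is an open set $F$ with $J^+(F)=F$. *Past sets* are defined dually. Both are regions. A future-directed curve that enters a future set stays in it. So, by Lemma 4.1, the future sets that are Cauchy in $V$ are closed under finite intersections, and likewise the past sets.

Call a future set *bounded* if it is disjoint from some past set that is Cauchy in $V$. Define bounded past sets dually. Each class is closed under finite unions.

The next lemma is what makes additivity unnecessary. Cauchy surfaces of a region need not extend to $V$, but for future sets a weaker statement always holds.

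**Lemma 4.2.** *Every future set $F$ contains a bounded future set $F'$ such that $F'\subset F$ is Cauchy. The same holds for past sets.*

*Proof.* We may assume $F\neq\emptyset$. Let $\Sigma$ be a Cauchy surface of $F$, and put $F'=I^+(\Sigma)$. This is a future set of $V$, and it is Cauchy in $F$. By (L1), $\overline{F'}$ is closed under $J^+$, so $P=V\setminus\overline{F'}$ is a past set.

Suppose an inextendible timelike curve $\gamma$ in $V$ misses $P$. Every point of $\gamma$ is in the chronological future of an earlier one, so $\gamma\subset I^+(\overline{F'})=F'$. Then $\gamma$ is an inextendible timelike curve in $F$ that misses the achronal set $\Sigma$, which is impossible. Hence $P$ is Cauchy in $V$, and $F'$ is bounded. ∎

Let $T_k(V)\subset R(V)^k$ be the poset of time-ordered tuples.

**Proposition 4.3.** *Let $G$ be a functor from $R(V)^k$ to a cocomplete ∞-category that inverts Cauchy inclusions in each variable. Then*
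$$\operatorname*{colim}_{T_k(V)}G\longrightarrow G(V,\dots,V)$$
*is an equivalence.*

*Proof.* If $k\le1$ or $V=\emptyset$, then $(V,\dots,V)$ is terminal in $T_k(V)$. So assume $V\ne\emptyset$.

*The case $k=2$.* Consider the subposets $T_2(V)\supset Q_1\supset Q_2\supset Q_3$ defined as follows.

* $Q_1$ consists of disjoint pairs $(F,P)$ of a future set and a past set.
* $Q_2$ consists of those pairs in which both are bounded.
* $Q_3$ consists of those pairs in which both are Cauchy in $V$.

The inclusion $Q_1\subset T_2(V)$ has the left adjoint $(U_1,U_2)\mapsto(J^+(U_1),J^-(U_2))$, so it is cofinal.

Next, $G|_{Q_1}$ is left Kan extended from $Q_2$. Indeed, fix $(F,P)\in Q_1$. The pairs $(F',P')\in Q_2$ below it form a directed poset under union. Those with $F'\subset F$ and $P'\subset P$ Cauchy form an upward closed subset by Lemma 4.1, and this subset is nonempty by Lemma 4.2. It is therefore directed and cofinal. On it, $G(F',P')\to G(F,P)$ is an equivalence, which proves the claim.

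The inclusion $Q_3\subset Q_2$ is cofinal. Given $(F,P)\in Q_2$, choose a Cauchy past set $P_0$ disjoint from $F$ and a Cauchy future set $F_0$ disjoint from $P$. After intersecting them with $I^-(\Sigma)$ and $I^+(\Sigma)$, for a Cauchy surface $\Sigma$ of $V$, we may assume $F_0\cap P_0=\emptyset$. Then $(F\cup F_0,P\cup P_0)\in Q_3$. So the elements of $Q_3$ above $(F,P)$ form a nonempty poset. It is closed under intersection, hence contractible.

Finally, $Q_3$ is contractible for the same reason, and $G(F,P)\to G(V,V)$ is an equivalence on $Q_3$. This proves the case $k=2$.

*The case $k>2$.* Let $E$ be the poset of tuples $(U_1,N;U_2,\dots,U_k)$ with $(U_1,N)\in T_2(V)$ and $(U_2,\dots,U_k)\in T_{k-1}(N)$. Forgetting $N$ is a cofinal functor $E\to T_k(V)$, because it has the left adjoint given by $N=\operatorname{hull}(U_2\cup\dots\cup U_k)$.

The projection $E\to T_2(V)$ is a cocartesian fibration with fibres $T_{k-1}(N)$. By (K2), induction and the case $k=2$,
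$$\operatorname*{colim}_{T_k(V)}G\simeq\operatorname*{colim}_{(U_1,N)\in T_2(V)}G(U_1,N,\dots,N)\simeq G(V,\dots,V).\qquad∎$$

## 5. Proof of Theorem A

We cut an arbitrary product into consecutive time-ordered layers. The space of ways to do this is contractible, and Proposition 4.3 lets us merge the layers. The method is in the spirit of Segal's partial monoids [Se] and the necklaces of Dugger and Spivak [DS].

### 5.1 Layerings

Let $\mathbb O$ be the category of finite, possibly empty, linearly ordered sets and weakly monotone maps.

Let $x$ be a finite set $I$ with an acyclic collection of arrows, each declared *good* or *bad*. A *layering* of $x$ is a map $\lambda:I\to A$, with $A\in\mathbb O$, such that $\lambda(i)\le\lambda(j)$ for every arrow $i\to j$, with strict inequality for bad arrows. Layerings form a category $\mathrm{Lay}(x)$, whose morphisms are monotone maps under $I$. The surjective layerings form a poset $\mathrm{Lay}^s(x)$, in which $\lambda\le\mu$ means that $\mu$ is a coarsening of $\lambda$.

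**Lemma 5.1.** *Both $\mathrm{Lay}(x)$ and $\mathrm{Lay}^s(x)$ are contractible.*

*Proof.* Passing to the image is right adjoint to the inclusion $\mathrm{Lay}^s(x)\subset\mathrm{Lay}(x)$, so it suffices to treat $\mathrm{Lay}^s(x)$.

Let $K\subset\mathbb R^I$ be defined by $t_i\le t_j$ for good arrows $i\to j$ and $t_i<t_j$ for bad ones. It is convex, and it is nonempty by acyclicity. For $\lambda\in\mathrm{Lay}^s(x)$, put
$$K_\lambda=\{t\in K:\ \lambda(i)<\lambda(j)\Rightarrow t_i<t_j\}.$$
These are nonempty convex open subsets of $K$, and they increase with $\lambda$.

For $t\in K$, the poset $\{\lambda:t\in K_\lambda\}$ has the least element $I\to t(I)$, so it is contractible. This is the hypothesis of Lurie's Seifert–van Kampen theorem [HA, Theorem A.3.1], which gives $K\simeq\operatorname{colim}_\lambda K_\lambda\simeq|\mathrm{Lay}^s(x)|$. ∎

For a category $\mathcal X$, let $\mathrm{Tw}(\mathcal X)$ be its twisted arrow category. Its objects are the morphisms $\alpha:A\to B$ of $\mathcal X$. A morphism from $\alpha$ to $\alpha':A'\to B'$ is a pair $(u:A\to A',\,v:B'\to B)$ with $\alpha=v\alpha'u$. Its nerve is the edgewise subdivision of the nerve of $\mathcal X$, so the two have the same homotopy type.

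### 5.2 The unit is an equivalence

**Proposition 5.2.** *Let $\mathcal C$ be presentably symmetric monoidal, and let $\mathfrak F\in\mathrm{Alg}^{\rm ts}_{\mathcal T}(\mathcal C)$. Then the unit $\mathfrak F\to\Phi^*\Phi_!\mathfrak F$ is an equivalence.*

*Proof.* **Step 0: the empty region.** Adjoin to $\mathbf L$ an initial object $\emptyset$, with empty image in every spacetime. Define $\Phi_+:\mathcal T_+\to\mathcal O_+$ as before, and let $\iota$ denote both inclusions of full suboperads. Then $\iota_!\mathfrak F$ satisfies time-slice, $\iota^*\iota_!\simeq\mathrm{id}$, and $\Phi_{+!}\iota_!\simeq\iota_!\Phi_!$. So the unit for $\mathfrak F$ is the restriction of the unit for $\iota_!\mathfrak F$. We may therefore allow the empty region, and we drop the subscript.

**Step 1: the index category.** Fix $V$. By (K4), $(\Phi_!\mathfrak F)(V)=\operatorname{colim}_{\mathcal H}G$, with $\mathcal H$ and $G$ as follows.

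An object $x$ of $\mathcal H$ is a finite family $(U_i)_{i\in I}$ in $R(V)$ with an acyclic orientation of the pairs that are not causally disjoint. We have $G(x)=\bigotimes_i\mathfrak F(U_i)$. Call an arrow $i\to j$ *good* if $U_i\rhd U_j$, and *bad* otherwise.

A morphism $x\to x'$ is a map $f:I\to I'$ with $U_i\subset U'_{f(i)}$ such that, for each arrow $i\to j$ of $x$,

* either $f(i)\to f(j)$ is an arrow of $x'$,
* or $f(i)=f(j)$ and $i\to j$ is good.

To see that this matches (K4), note that all arrows within a fibre are good exactly when the fibre is time-orderable and its orientation is the time-ordering.

Layerings pull back along morphisms, because $\rhd$ passes to subsets.

**Step 2: a cofinal replacement.** Let $\mathcal E$ be the category of triples $(x,\lambda,\alpha)$, where $x\in\mathcal H$, $\lambda:I\to A$, and $\alpha:A\to B$ is a morphism of $\mathbb O$, such that both $\lambda$ and $\alpha\lambda$ are layerings of $x$. A morphism $(x,\lambda,\alpha)\to(x',\lambda',\alpha')$ consists of $f:x\to x'$ in $\mathcal H$ and $(u,v):\alpha\to\alpha'$ in $\mathrm{Tw}(\mathbb O)$ with $\lambda'f=u\lambda$.

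The projection $\mathcal E\to\mathcal H$ is a cartesian fibration: the pullback of $(x',\lambda',\alpha')$ along $f$ is $(x,\lambda'f,\alpha')$. Its fibre over $x$ is $\mathrm{Tw}(\mathrm{Lay}(x))$, which is contractible by Lemma 5.1. So this projection is cofinal.

The projection $\mathcal E\to\mathrm{Tw}(\mathbb O)$ is a cocartesian fibration: the pushforward of $(x,\lambda,\alpha)$ along $(u,v)$ is $(x,u\lambda,\alpha')$. Here $u\lambda$ and $\alpha'u\lambda$ are layerings, because an arrow collapsed by either is collapsed by $v\alpha'u\lambda=\alpha\lambda$ and so is good.

By (K1) and (K2),
$$(\Phi_!\mathfrak F)(V)\simeq\operatorname*{colim}_{\alpha\in\mathrm{Tw}(\mathbb O)}Y(\alpha),\qquad Y(\alpha)=\operatorname*{colim}_{\mathcal E_\alpha}G .$$

**Step 3: the fibres.** The objects of $\mathcal E_\alpha$ with $I=A$ and $\lambda=\mathrm{id}$ form the poset
$$T_\alpha=\prod_{b\in B}T_{|\alpha^{-1}(b)|}(V).$$
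We claim that its inclusion has the left adjoint
$$(x,\lambda)\longmapsto(N_a)_{a\in A},\qquad N_a=\operatorname{hull}\Big(\bigcup_{\lambda(i)=a}U_i\Big).$$

Suppose $\lambda(i)<\lambda(j)$ and $\alpha\lambda(i)=\alpha\lambda(j)$. Either $U_i\perp U_j$, or $i$ and $j$ are joined by an arrow. That arrow points from $i$ to $j$ because $\lambda$ is a layering, and it is good because $\alpha\lambda$ is a layering. In both cases $U_i\rhd U_j$. By (L2), it follows that $(N_a)\in T_\alpha$.

A morphism in $\mathcal E_\alpha$ from $(x,\lambda)$ to $(N'_a)\in T_\alpha$ must have $f=\lambda$. It exists exactly when $U_i\subset N'_{\lambda(i)}$ for all $i$, that is, when $N_a\subset N'_a$ for all $a$. This proves the claim, and hence
$$Y(\alpha)\simeq\operatorname*{colim}_{(U_a)\in T_\alpha}\ \bigotimes_{a\in A}\mathfrak F(U_a).$$

The morphism $(\mathrm{id}_A,\alpha):\alpha\to\mathrm{id}_A$ induces the inclusion $T_\alpha\subset R(V)^A$. The resulting map
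$$Y(\alpha)\longrightarrow Y(\mathrm{id}_A)\simeq\mathfrak F(V)^{\otimes A}\tag{5.1}$$
is a tensor product, over $b\in B$, of maps as in Proposition 4.3. So it is an equivalence.

**Step 4: conclusion.** The source functor $s:\mathrm{Tw}(\mathbb O)\to\mathbb O$ has the left adjoint $l(A)=(A\to *)$. Apply (5.1) to both $\alpha$ and $ls(\alpha)$. By two-out-of-three, $Y$ inverts the counit $ls(\alpha)\to\alpha$. Since $s$ is cofinal and $*$ is terminal in $\mathbb O$,
$$\operatorname{colim}Y\simeq\operatorname{colim}Yls\simeq\operatorname*{colim}_{\mathbb O}Yl\simeq Y(\mathrm{id}_*).$$
The counit is the identity at $\mathrm{id}_*$, so this shows that the structure map $Y(\mathrm{id}_*)\to\operatorname{colim}Y$ is an equivalence. The fibre $\mathcal E_{\mathrm{id}_*}$ has the one-element family $(V)$ as its terminal object. So that structure map is the unit $\mathfrak F(V)\to(\Phi_!\mathfrak F)(V)$. ∎

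*Proof of Theorem A.* Suppose first that $\mathcal C$ is presentably symmetric monoidal. Since $\Phi$ is the identity on colours and unary operations, $\Phi^*$ is conservative and both preserves and detects time-slice. By Proposition 5.2, the adjunction $\Phi_!\dashv\Phi^*$ restricts to time-slice algebras, where its unit is invertible. The triangle identity and conservativity show that the counit is invertible too.

Any small ∞-operad $\mathcal Q$ is a full suboperad of a presentably symmetric monoidal ∞-category, namely presheaves on its monoidal envelope [HA, §§2.2.4, 4.8.1]. A net takes values in $\mathcal Q$ exactly when its image under $\Phi^*$ does. Thus $\mathrm{Alg}^{\rm ts}_{\mathcal O}(\mathcal Q)\simeq\mathrm{Alg}^{\rm ts}_{\mathcal T}(\mathcal Q)$ for every $\mathcal Q$. The Yoneda lemma gives $\mathcal T[W^{-1}]\simeq\mathcal O[W^{-1}]$. ∎

## 6. Proof of Theorem B and Corollary 1

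Write $\mathcal B=\mathcal B(M)$. Call $\mathcal S\subset\mathcal B(O)$ *ample in $O$* if it is downward closed and every finite subset of $O$ lies in a member.

**Lemma 6.1.**

(i) *$\mathcal B(O)$ is ample in $O$. The components around given points can be chosen arbitrarily small.*

(ii) *Let $O_1,O_2$ be disjoint open sets. Every finite $S_1\subset O_1$ lies in some $B_1\in\mathcal B(O_1)$ for which*
$$\mathcal J_{B_1}=\{B_2\in\mathcal B(O_2):B_1\sqcup B_2\in\mathcal B\}$$
*is ample in $O_2$.*

*Proof.* Since the causal relation is closed, a time-ordered tuple of compact sets has a time-ordered tuple of open neighbourhoods. A finite set of points is time-orderable because the causal relation is a partial order. With (L2), this proves (i).

For (ii), choose time-orderable regions $N_x\subset O_1$ around the points $x\in S_1$. Choose diamonds $U_x\ni x$ with compact closure in $N_x$. Put $K_x=\operatorname{hull}(\overline{U_x})\subset N_x$ and $B_1=\bigcup_xU_x$. The set $\mathcal J_{B_1}$ is downward closed, because composites of time-orderable families are time-orderable.

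Let $S_2\subset O_2$ be finite. The sets $K_x$ and the points of $S_2$ are pairwise disjoint, compact and causally convex. For two distinct such sets, write $K\rightsquigarrow K'$ if $J^+(K)\cap K'\ne\emptyset$.

Suppose this relation has a cycle, and take a shortest one. Since the $N_x$ are time-orderable, the cycle contains a point $y\in S_2$, say $K\rightsquigarrow y\rightsquigarrow K'$. If $K\ne K'$, then $K\rightsquigarrow K'$ shortens the cycle. If $K=K'$, then $y\in\operatorname{hull}(K)=K$. Both are impossible.

So this family of compact sets is time-orderable. Thickening the points of $S_2$ to small diamonds gives a member of $\mathcal J_{B_1}$ containing $S_2$. ∎

**Lemma 6.2.** *Let $\mathfrak F$ be a factorization algebra.*

(i) *Let $\mathcal U$ be a downward closed set of nonempty regions with union $O$. Let $X(\mathcal U)$ be the poset of finite time-orderable subsets of $\mathcal U$, ordered by refinement. Then*
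$$\operatorname*{colim}_{d\in X(\mathcal U)}\ \bigotimes_{U\in d}\mathfrak F(U)\simeq\mathfrak F(O).$$

(ii) *The map $\mathfrak F^T(O)\to\mathfrak F(O)$ is an equivalence for every open $O$.*

*Proof.* (i) Let $u(d)$ be the union of $d$. By multiplicativity, the diagram is $\mathfrak F\circ u$. The poset $X(\mathcal U)$ has binary meets, given by the nonempty pairwise intersections, which are time-ordered lexicographically. The map $u$ preserves these meets.

Let $\mathcal W$ be the sieve generated by the image of $u$. It is a Weiss sieve by Lemma 6.1(i). For $O'\in\mathcal W$, the poset $\{d:O'\subset u(d)\}$ is nonempty and has binary meets. So $u:X(\mathcal U)\to\mathcal W$ is cofinal, and (i) follows.

(ii) Let $\mathcal U$ consist of all nonempty regions in $O$. Taking components identifies $\mathcal B(O)$ with a full subposet of $X(\mathcal U)$. The part of it below $d$ is $\mathcal B(u(d))$.

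Distinct components of a region are causally disjoint regions. So the finite unions of components of $u(d)$ belong to $\mathcal B(u(d))$. They are cofinal in that poset, and also in the Weiss sieve they generate. Hence $\mathfrak F\circ u$ is left Kan extended from $\mathcal B(O)$. Now apply (i) and (K3). ∎

Let $\mathcal T^c\subset\mathcal T_M$ be the full suboperad of connected regions. The definition of $\mathfrak F^T$ makes sense for any $\mathcal T^c$-algebra.

**Lemma 6.3.** *Let $\mathfrak F$ be a $\mathcal T^c$-algebra for which $\mathfrak F^T$ is a Weiss cosheaf. For disjoint open sets $O_1,O_2$, the inclusion*
$$\mathcal J:=\mathcal B(O_1\sqcup O_2)\subset\mathcal B(O_1)\times\mathcal B(O_2)$$
*induces an equivalence $\mathfrak F^T(O_1\sqcup O_2)\simeq\mathfrak F^T(O_1)\otimes\mathfrak F^T(O_2)$.*

*Proof.* A set $\mathcal S$ ample in $O$ generates a Weiss sieve $\mathcal W$ with $\mathcal W\cap\mathcal B=\mathcal S$. By definition, $\mathfrak F^T|_{\mathcal W}$ is left Kan extended from $\mathcal S$. Thus $\operatorname{colim}_{\mathcal S}\mathfrak F[-]\simeq\mathfrak F^T(O)$.

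For $B\in\mathcal B(O)$, the set $\mathcal S\cap\mathcal B(B)$ is ample in $B$ by Lemma 6.1(i), and $\mathfrak F^T(B)=\mathfrak F[B]$. Writing $H(B_1,B_2)=\mathfrak F[B_1]\otimes\mathfrak F[B_2]$, we obtain the following for any two open sets $O_1',O_2'$:

> (∗) If $\mathcal S_i$ is ample in $O'_i$ for $i=1,2$, then $H$ on $\mathcal B(O'_1)\times\mathcal B(O'_2)$ is left Kan extended from $\mathcal S_1\times\mathcal S_2$.

Now let $\mathcal S$ be the set of $B_1\in\mathcal B(O_1)$ for which $\mathcal J_{B_1}$ is ample in $O_2$. It is downward closed, and so it is ample by Lemma 6.1(ii). Put $\mathcal J'=\mathcal J\cap(\mathcal S\times\mathcal B(O_2))$.

Fix $(B_1,B_2)\in\mathcal S\times\mathcal B(O_2)$. The part of $\mathcal J'$ below it is a subposet of $\mathcal B(B_1)\times\mathcal B(B_2)$ that contains
$$\mathcal B(B_1)\times\big(\mathcal J_{B_1}\cap\mathcal B(B_2)\big).$$
By (∗) and (K3), the colimit of $H$ over that part is $H(B_1,B_2)$. So $H$ on $\mathcal S\times\mathcal B(O_2)$ is left Kan extended from $\mathcal J'$.

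By (∗) again, $H$ on $\mathcal B(O_1)\times\mathcal B(O_2)$ is left Kan extended from $\mathcal S\times\mathcal B(O_2)$. It is therefore left Kan extended from $\mathcal J'$, and hence from $\mathcal J$. Taking colimits proves the lemma. ∎

*Proof of Theorem B.* By (K4), the extension of a $\mathcal T^c$-algebra to $\mathcal T_M$ has values $\mathfrak F^T(V)$. So restriction identifies the $\mathcal T_M$-algebras satisfying $\mathfrak F^T(V)\simeq\mathfrak F(V)$ with all $\mathcal T^c$-algebras. By Lemma 6.2(ii), factorization algebras restrict to algebras with Weiss descent.

Let $\rho:\mathcal T^c\to\mathcal D_M$ be the inclusion. It remains to show that $\rho^*$ is an equivalence from factorization algebras to those $\mathcal T^c$-algebras $\mathfrak F$ for which $\mathfrak F^T$ is a Weiss cosheaf.

Take such an $\mathfrak F$. By (K4), $(\rho_!\mathfrak F)(O)$ is the colimit of $\mathfrak F[-]$ over a poset $\mathcal B'(O)$. Its elements are the open subsets of $O$ with finitely many components, each a region. Its order is given by $B\preceq B'$ if $B\subset B'$ and $B\cap V\in\mathcal B$ for each component $V$ of $B'$. Since $\mathcal B'(\emptyset)$ is a point and $\mathcal B'(O_1\sqcup O_2)=\mathcal B'(O_1)\times\mathcal B'(O_2)$, the algebra $\rho_!\mathfrak F$ is multiplicative.

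The poset $\mathcal B(O)$ is full in $\mathcal B'(O)$, and the part of it below $B'$ is $\mathcal B(B')$. Applying Lemma 6.3 to the components of $B'$ shows that $\mathfrak F^T(B')\to\mathfrak F[B']$ is an equivalence. So $\mathfrak F[-]$ on $\mathcal B'(O)$ is left Kan extended from $\mathcal B(O)$, and
$$\mathfrak F^T(O)\simeq(\rho_!\mathfrak F)(O).$$

Thus $\rho_!\mathfrak F$ is a factorization algebra. The unit is an equivalence because $\mathfrak F^T(V)=\mathfrak F(V)$ for connected regions $V$. The counit is an equivalence on factorization algebras by the displayed formula and Lemma 6.2(ii). This proves the first assertion, and Theorem A gives the rest. ∎

*Proof of Corollary 1.* (a) The functor $\pi$ commutes with $(-)^T$ and with colimits, and it detects equivalences. So it detects time-slice and Weiss descent. Apply Theorem B.

(b) Let $\mathcal U$ be the given set of regions, and let $j$ denote the inclusions of the corresponding full suboperads. Put $\mathfrak F=\Phi^*\mathfrak A$. Lemma 6.2(i), applied inside each region, gives $\mathfrak F\simeq j_!j^*\mathfrak F$. Theorem A, for $M$ and for $\mathcal U$, then gives
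$$\mathfrak A\simeq\Phi_!j_!j^*\mathfrak F\simeq j_!\Phi_!\Phi^*j^*\mathfrak A\simeq j_!j^*\mathfrak A.\qquad∎$$

## 7. Proof of Theorem C

The products and units of $\mathcal O$ commute with the operations of $\mathcal P\subset\mathcal O$. This defines $\theta:\mathcal Q=E_1\otimes\mathcal P\to\mathcal O$. Every colour of $\mathcal Q$ or $\mathcal O$ comes from $\mathcal P$.

**Reduction to free algebras.** Let $Z=(U_1,\dots,U_r)$ be a list of colours. The free $\mathcal Q$-algebra in spaces on one generator for each entry has, at $V$, the value
$$\coprod_{k_1,\dots,k_r\ge0}\mathcal Q(U_1^{k_1},\dots,U_r^{k_r};V)_{h(\Sigma_{k_1}\times\dots\times\Sigma_{k_r})}.$$
The same formula holds for $\mathcal O$. The comparison map respects these summands, and it is $\theta$ on the summand with all $k_i=1$. So it suffices to show that $\mathrm{Free}_{\mathcal Q}(Z)\to\theta^*\mathrm{Free}_{\mathcal O}(Z)$ is an equivalence for every $Z$.

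**The free net.** Call the elements of $\coprod_i\mathbf L(U_i,V)$ *letters*. Two letters are *independent* if their images are causally disjoint. No letter is independent of itself, since spacetimes are nonempty. A *clique* is a finite set of pairwise independent letters. Then $\mathrm{Free}_{\mathcal P}(Z)(V)$ is the set of cliques.

For $\mathcal O$, the symmetric groups above also act freely, because the orientation linearly orders the occurrences of each letter. Thus $\mathrm{Free}_{\mathcal O}(Z)(V)$ is discrete. It is the monoid $\mathsf M_V$ generated by the letters, subject to commutation of independent letters (the Cartier–Foata monoid [CF]).

**The free $\mathcal Q$-algebra.** Identify $E_1$-algebras in spaces with Segal spaces whose space of vertices is a point. Let $L$ be the localization from simplicial spaces to Segal spaces. It preserves the space of vertices, and it preserves finite products [Re, Theorem 7.1]. So it acts colourwise on simplicial $\mathcal P$-algebras.

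It follows that $\mathrm{Free}_{\mathcal Q}(Z)=LX$, where $X$ is the free simplicial $\mathcal P$-algebra with $X_0=*$ and generators $Z$ in degree one. Explicitly, $X$ is the pushout of
$$*\longleftarrow\mathrm{Free}_{\mathcal P}(Z\times\partial\Delta^1)\longrightarrow\mathrm{Free}_{\mathcal P}(Z\times\Delta^1).$$
The terminal $\mathcal P$-algebra $*$ is also initial, so $X_n=\mathrm{Free}_{\mathcal P}(Z\times\{1,\dots,n\})$.

Hence $X_n(V)$ is the set of $n$-tuples of disjoint cliques whose union is a clique. Inner faces take unions, and outer faces drop an entry. The comparison map is induced by the evident map from $X(V)$ to the nerve of $\mathsf M_V$.

**Computing $LX$.** A *necklace* is a simplicial set $\Delta^{n_1}\vee\dots\vee\Delta^{n_s}$ made of simplices, called beads, joined end to end. Maps of necklaces preserve the two end vertices. We use the necklace formula ([BaS, Theorem A], extending [DS]):
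$$(LX(V))_1\simeq\operatorname*{colim}_{N\in\mathrm{Nec}^{op}}\mathrm{Map}(N,X(V)).$$
The right side is the classifying space of the category of necklaces over $X(V)$.

Such a necklace is a sequence of cliques, one for each edge between consecutive vertices, grouped into beads. Within a bead the cliques are disjoint and their union is a clique. The product $x\in\mathsf M_V$ of the whole sequence is preserved by maps of necklaces. So we must show that the category $\mathcal N_x$ of necklaces with product $x$ is contractible.

Let $\mathcal N'_x\subset\mathcal N_x$ consist of the necklaces with no empty clique. Any map into one of these collapses all edges labelled by the empty clique. So collapsing those edges is left adjoint to the inclusion, and it suffices to treat $\mathcal N'_x$.

Represent $x$ by its set $I$ of letter occurrences with their acyclic orientation, and declare every arrow bad. An object of $\mathcal N'_x$ is then a pair $\lambda\le\mu$ in $\mathrm{Lay}^s(x)$, where $\lambda$ records the cliques and $\mu$ the beads.

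The vertices of such a necklace correspond to distinct prefixes of $x$. A map of necklaces must preserve these prefixes and send each bead into a bead. So there is a map $(\lambda',\mu')\to(\lambda,\mu)$ exactly when $\lambda\le\lambda'\le\mu'\le\mu$, and it is unique. Thus $\mathcal N'_x\simeq\mathrm{Tw}(\mathrm{Lay}^s(x))^{op}$, which is contractible by Lemma 5.1. ∎

## 8. Restricting the embeddings destroys the equivalence

Following [BCGS], let $\mathbf{Loc}^{\rm rc}\subset\mathbf{Loc}$ contain only the morphisms that are Cauchy or have relatively compact image. Define $\mathcal T$ and $\mathcal O$ using families of such morphisms. Theorem A does not apply, because this category is not fibred over $\mathbf{Loc}$. It does apply to the relatively compact regions of a spacetime with *all* inclusions.

**Proposition D.** *In dimension at least two, there is a set-valued time-orderable prefactorization algebra on $\mathbf{Loc}^{\rm rc}$ that satisfies time-slice and does not come from a net. The same holds for vector spaces and for cochain complexes, and after restriction to the slice of $\mathbf{Loc}^{\rm rc}$ over Minkowski space.*

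*Proof.* For a nonempty region $U\subset N$, define its *edge* by
$$e_N(U)=\overline U\setminus(I^+(U)\cup I^-(U)).$$
We claim that $e_N(U)=\overline\Sigma\setminus\Sigma$ for every Cauchy surface $\Sigma$ of $U$.

Let $p\in\overline\Sigma\setminus\Sigma$. If $p\in I^\pm(q)$ with $q\in U$, then $p$ lies in the closure of the compact set $J^\pm(q)\cap\Sigma$. This would put $p$ in $\Sigma$. So $p\in e_N(U)$.

Conversely, let $p\in e_N(U)$. Then $p\notin U$. Take any diamond $I^+(p_-)\cap I^-(p_+)$ containing $p$. The points $p_\pm$ lie outside $U$, and some timelike curve between them meets $U$. Its part in $U$ is inextendible there, so it meets $\Sigma$. Hence $p\in\overline\Sigma\setminus\Sigma$, and the claim follows.

The claim has three consequences.

1. If $U'\subset U$ is Cauchy, then $e_N(U')=e_N(U)$. In particular, Cauchy regions of $N$ have empty edge.
2. If $U$ is relatively compact in $N$ and has noncompact Cauchy surfaces, then its edge is nonempty. This edge is unchanged when $N$ is embedded in a larger spacetime.
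3. The edge of $U$ is disjoint from $U$ and from every open set disjoint from $U$.

Put $\mathfrak F(N)=\mathbb N^2$ if the Cauchy surfaces of $N$ are noncompact, and $\mathfrak F(N)=\{0\}\times\mathbb N$ otherwise. Let an operation $(U_i\to N)_i$, whose images have edges $e_i$, act by
$$\big((a_i,b_i)\big)_i\longmapsto\Big(\sum_{e_i=\emptyset}a_i,\ \ \sum_ib_i+\sum_{e\ne\emptyset}\Big(\sum_{e_i=e}a_i\Big)^2\Big).$$
If $a_i\neq0$, then $e_i=\emptyset$ exactly when $U_i\to N$ is Cauchy, by (1) and (2). So the result lies in $\mathfrak F(N)$.

To check composition, consider $U_{ij}\to U_i\to N$. Only inputs with $a_{ij}\ne0$ need attention. If $U_{ij}\to U_i$ is Cauchy, the edge of $U_{ij}$ in $N$ is $e_i$, which misses every $U_k$ by (3). Otherwise its edge is a nonempty subset of $U_i$, the same whether computed in $U_i$ or in $N$. So the one-step and two-step evaluations square the same sums. Hence $\mathfrak F$ is an algebra. Cauchy morphisms act by the identity, so it satisfies time-slice.

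Suppose $\mathfrak F$ came from a net. Evaluating on two time-ordered Cauchy regions shows that the product on each $\mathfrak F(N)$ would be addition. But the inclusion of a diamond into Minkowski space acts by $(a,b)\mapsto(0,b+a^2)$, which is not additive. This is a contradiction.

The argument uses only Cauchy and relatively compact regions of Minkowski space. For vector spaces, linearize $\mathfrak F$. For cochain complexes, place the linearization in degree zero and apply $H^0$ to a putative net. ∎

With the operads as just defined, which is how we read [BCGS], Open Problem 5.6 there has a negative answer. The 1-categorical equivalence over $\mathbf{Loc}^{\rm rc}$ stated in [BCGS, §3] then also needs a further hypothesis. The theorem of [BPS] is unaffected.

The obstruction is geometric. When a Cauchy surface $\Sigma$ of a relatively compact $U\subset N$ is extended to a Cauchy surface $\widetilde\Sigma$ of $N$, the inclusion $I^+_U(\Sigma)\subset I^+_N(\widetilde\Sigma)$ is generally neither Cauchy nor relatively compact. Theorem A shows that the equivalence holds once all inclusions of regions are kept.
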